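\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PROP}{\mathsf{PROP}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\adv}{\operatorname{adv}}
\newcommand{\In}{\operatorname{In}}

\title{Tight Bounds for PROPm in Graphical and Hypergraphical\\ Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study proportionality up to the maximin item (PROPm) when each indivisible good may only be given to one of its relevant agents. Li, Sun, and Wang recently proved that PROPm orientations exist on multigraphs, where each good has two relevant agents. We determine how far their theorem can be strengthened and how far it extends.
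On multigraphs, we show that \emph{half} of the maximin item is enough. The constant $\frac12$ is optimal, and it can be attained in $O(m\log m)$ time for $m$ goods together with half of the optimal social welfare.
Once goods may have three relevant agents, the guarantee breaks down: no constant multiple of the maximin item is enough, even for binary valuations, and it is NP-complete to decide whether a PROPm orientation exists.
For hypergraphs of rank $r$, we prove that the best fraction of the proportional share that can be guaranteed up to the maximin item is $\Theta(1/\log r)$, and we achieve it in polynomial time. Finally, exact PROPm orientations exist on every hypergraph if the relevant agents of each good agree on its value.
\end{abstract}

\section{Introduction}

Proportionality asks that each of $n$ agents receive a $\frac1n$-fraction of her value for all the resources. With indivisible goods this can be impossible, and the usual remedy is to let an agent count one item that she did not receive. If she may choose that item freely, we obtain proportionality up to one item (PROP1) \cite{CFS17}, which is always achievable. If she must be content with any such item, we obtain PROPx, which is not \cite{AMS20}. Baklanov et al.~\cite{BGGS21a} proposed the intermediate notion of proportionality up to the maximin item (PROPm): the agent chooses another agent's bundle and counts the item that she values least in it. When every item can go to every agent, PROPm allocations always exist \cite{BGGS21b}, and so do allocations with the stronger property PROPavg \cite{KM25}.

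Often an item can only go to a few agents, such as the instructors qualified for a course. These restrictions form a hypergraph whose vertices are the agents and whose edges are the items, and a feasible allocation is called an \emph{orientation}. Sun, Wang, and Li \cite{SWL26} defined the proportional share in this model by dividing each item equally among its relevant agents, and proved that PROP1 orientations exist on every hypergraph. Li, Sun, and Wang \cite{LSW26} then proved that PROPm orientations exist on multigraphs, and that PROPavg orientations may not. To our knowledge, theirs is the strongest result on PROPm orientations to date.

Two questions remain. First, does an agent in a multigraph need the whole maximin item? The instance with a single edge shows only that she needs half of it. Second, PROPm is now known at both extremes, with two relevant agents per item and with all agents relevant to every item. Does it hold on every hypergraph, as PROP1 does? Extending the theory beyond edge orientations is among the directions proposed in \cite{LSW26}.

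In this paper, we answer both questions, and we find the order of the best approximation where exact PROPm fails.

\subsection{Our Contribution}

Let $\PROP_i$ be the proportional share of agent $i$, and let $M_i(\pi)$ be the value of her maximin item in an orientation $\pi$. We call $\pi$ \emph{$(\alpha,\beta)$-PROPm} if every agent $i$ satisfies
\[
    v_i(\pi_i)+\alpha\, M_i(\pi)\ \ge\ \beta\,\PROP_i .
\]
PROPm is the case $\alpha=\beta=1$. We call the stronger case $\alpha=\frac12$, $\beta=1$ \emph{half-PROPm}. The \emph{rank} of an instance is the largest number of agents relevant to one item.

\paragraph{The Optimal Guarantee on Multigraphs.}
Every multigraph has a half-PROPm orientation, and $\frac12$ cannot be lowered (Theorem~\ref{thm:half}). This halves the shortfall allowed by the main theorem of \cite{LSW26} and keeps its accompanying guarantees: the running time is $O(m\log m)$, the price of fairness is $2$, and the result extends to chores and mixed items. The proof is a short combination of two known tools, a two-agent lottery \cite{FMNP24,BLLLT24,GS24} and the edge pairing of \cite{LSW26}. The gain comes from letting the two outcomes for a pair of neighbors use different partitions of their common edges, whereas \cite{LSW26} uses one partition for both.

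\paragraph{Nonexistence on Hypergraphs.}
The existence theorem is false from rank three on. For every $\alpha$ and every $\beta>\frac67$, some instance of rank three with binary valuations has no $(\alpha,\beta)$-PROPm orientation (Theorem~\ref{thm:impossible}). Thus the best $\alpha$ for $\beta=1$ jumps from $\frac12$ at rank two to $\infty$ at rank three. Deciding whether a PROPm orientation exists is NP-complete for such instances (Theorem~\ref{thm:npc}).

\paragraph{The Best Approximation on Hypergraphs.}
At rank $r$, our counterexamples force $\beta=O(1/\log r)$ for every fixed $\alpha$. We match this bound with a polynomial-time algorithm that achieves $\alpha=1$ and $\beta=\Omega(1/\log r)$ (Theorem~\ref{thm:approx}). The logarithm comes from overlapping edges of different sizes: on uniform and on linear hypergraphs, the algorithm achieves $\beta=\frac18$.

\paragraph{Symmetric Valuations.}
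The counterexamples need agents who disagree about values. If each item has the same value for all its relevant agents, a PROPm orientation exists on every hypergraph and can be found in polynomial time (Theorem~\ref{thm:symmetric}).

\medskip
The main body deals with goods. Chores and mixed items on multigraphs are treated in Appendix~\ref{app:mixed}.

\subsection{Related Work}

\paragraph{Fair Allocations and Orientations in Graphs and Hypergraphs.}
Christodoulou et al.~\cite{CFKS23} introduced graphical valuations and showed that orientations that are envy-free up to any good (EFX) need not exist. If items may also go to agents to whom they are irrelevant, EFX is achievable on multigraphs with additive valuations \cite{AAMMS26}, and there are partial results for hypergraphs \cite{LSS26,KLSS26}. Orientations that are envy-free up to one good exist on all hypergraphs \cite{DEGK25}. Among share-based notions, Christodoulou and Mastrakoulis \cite{CM25} obtained maximin share orientations of multigraphs by running cut-and-choose on each pair of neighbors. Sun et al.~\cite{SWL26} obtained a strengthening of PROP1 on multigraphs, called SPROP1, and left PROPm open. Their PROP1 theorem for hypergraphs was found independently for goods and for chores by Biburger et al.~\cite{BMS26}.

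\paragraph{Lotteries and Rounding.}
For two additive agents, Feldman et al.~\cite{FMNP24} constructed an envy-free lottery over EFX allocations. Bu et al.~\cite{BLLLT24} and Garg and Sharma \cite{GS24} showed how to compute one efficiently. Rounding a fractional assignment along a forest goes back to Lenstra et al.~\cite{LST90}. Chekuri et al.~\cite{CKMV25} extended it to monotone submodular valuations, and we apply their method to a quadratic function that need not be monotone. Our algorithm for symmetric valuations uses distance labels in the manner of Goldberg and Tarjan \cite{GT88}, a device that Gairing et al.~\cite{GMW07} used to move indivisible jobs between machines.

\section{Preliminaries}

An instance consists of a set $N$ of $n$ agents and a set $E$ of $m$ indivisible goods. Each item $e$ has a nonempty set $N_e\subseteq N$ of \emph{relevant} agents, and $n_e=|N_e|$. Several items may have the same set $N_e$. Agent $i$ has a nonnegative additive valuation $v_i$ on $E_i=\{e: i\in N_e\}$. An \emph{orientation} $\pi=(\pi_i)_{i\in N}$ is a partition of $E$ with $\pi_i\subseteq E_i$ for all $i$, and its \emph{social welfare} is $\SW(\pi)=\sum_i v_i(\pi_i)$. As in \cite{SWL26}, the proportional share of agent $i$ is
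\[
    \PROP_i=\sum_{e\in E_i}\frac{v_i(e)}{n_e}.
\]

The \emph{rank} is $\max_e n_e$. An instance is \emph{$r$-uniform} if $n_e=r$ for all $e$, and \emph{linear} if $|N_e\cap N_f|\le 1$ whenever $N_e\ne N_f$. A \emph{multigraph} is a $2$-uniform instance, and there we write $E_{ij}=E_i\cap E_j$. An item with $n_e=1$ adds the same amount to its owner's value and to her share, so our guarantee for multigraphs holds for all instances of rank at most two. Valuations are \emph{binary} if all item values lie in $\{0,1\}$.

\begin{definition}[PROPm]\label{def:propm}
The \emph{correction} of agent $i$ in an orientation $\pi$ is
\[
    M_i(\pi)=\max_{j\ne i:\ \pi_j\cap E_i\ne\emptyset}\ \ \min_{e\in\pi_j\cap E_i}v_i(e),
\]
and is $0$ if $\pi_i=E_i$. For $\alpha\ge0$ and $\beta>0$, agent $i$ is \emph{$(\alpha,\beta)$-satisfied} if $v_i(\pi_i)+\alpha M_i(\pi)\ge\beta\,\PROP_i$. The orientation is \emph{$(\alpha,\beta)$-PROPm} if all agents are $(\alpha,\beta)$-satisfied. \emph{PROPm} means $(1,1)$-PROPm, and \emph{half-PROPm} means $(\frac12,1)$-PROPm.
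\end{definition}

On multigraphs, this is the PROPm of \cite{LSW26}. When $N_e=N$ for all $e$, it is the PROPm of \cite{BGGS21a}. On a multigraph, half-PROPm can be rewritten as
\[
    v_i(\pi_i)\ \ge\ v_i(E_i\setminus\pi_i)-M_i(\pi).
\]
In words, up to her maximin item, an agent likes her bundle at least as much as \emph{all} her lost edges together.

\section{Existence and Computation of Half-PROPm Orientations}\label{sec:half}

We start with multigraphs, where we determine the optimal multiple of the correction.

\begin{theorem}\label{thm:half}
For every multigraph instance, one can compute in $O(m\log m)$ time two half-PROPm orientations $\pi$ and $\widehat\pi$ such that
\[
    v_i(\pi_i)+v_i(\widehat\pi_i)\ge 2\,\PROP_i\qquad\text{for every agent } i.
\]
For every $\alpha<\frac12$, some multigraph instance has no $(\alpha,1)$-PROPm orientation.
\end{theorem}

Algorithm~\ref{alg:half} has two phases. It first prepares two ways to divide the edges of each adjacent pair, one favoring each endpoint. It then picks a winner in each pair, so that an agent's gains where she wins pay for all but one of her losses.

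A \emph{split} of $E_{ij}$ is a partition $Y=(Y_i,Y_j)$ of this set. For $\ell\in\{i,j\}$, write $\bar\ell$ for the other agent, and call $\adv_\ell(Y)=v_\ell(Y_\ell)-v_\ell(Y_{\bar\ell})$ the \emph{advantage} of $\ell$.

\begin{algorithm}[t]
\caption{\textsc{Compute-Half-PROPm}}\label{alg:half}
\begin{algorithmic}[1]
\Require A multigraph instance.
\Ensure Two half-PROPm orientations $\pi$ and $\widehat\pi$.
\For{each adjacent pair $\{i,j\}$}
    \State Compute the splits $Y^i,Y^j$ of $E_{ij}$ given by Lemma~\ref{lem:pair}.
    \State $\delta_i(j)\gets\max\{0,-\adv_i(Y^j)\}$ and $\delta_j(i)\gets\max\{0,-\adv_j(Y^i)\}$.
\EndFor
\State Choose a winner in each adjacent pair by Lemma~\ref{lem:winners}, with weights $\delta$.
\For{each adjacent pair $\{i,j\}$, with winner $i$}
    \State Divide $E_{ij}$ according to $Y^i$ in $\pi$, and according to $Y^j$ in $\widehat\pi$.
\EndFor
\State \Return $\pi$ and $\widehat\pi$.
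\end{algorithmic}
\end{algorithm}

The first phase uses the two-agent lottery of \cite{FMNP24,BLLLT24,GS24}. Appendix~\ref{app:pair} proves it in the form that we need.

\begin{lemma}\label{lem:pair}
Let $k=|E_{ij}|$. One can compute in $O(k\log(k+1))$ time two splits $Y^i$ and $Y^j$ of $E_{ij}$ such that, for both $\ell\in\{i,j\}$:
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
    \item $\adv_\ell(Y^\ell)\ge0$;
    \item $\adv_\ell(Y^i)+\adv_\ell(Y^j)\ge0$;
    \item $\adv_\ell(Y)+v_\ell(e)\ge0$ for both $Y\in\{Y^i,Y^j\}$ and all $e\in Y_{\bar\ell}$.
\end{enumerate}
\end{lemma}

The second phase uses the pairing argument that Li et al.~\cite{LSW26} developed for the price of PROPm.

\begin{lemma}[\cite{LSW26}]\label{lem:winners}
Consider a simple graph with at most $m$ edges and a weight $\delta_i(j)\ge0$ for each vertex $i$ and each neighbor $j$. One can choose a winning endpoint for each edge in $O(m\log m)$ time so that every vertex $i$ satisfies
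\[
    \sum_{j:\ i\text{ loses to }j}\delta_i(j)-\sum_{j:\ i\text{ beats }j}\delta_i(j)\ \le\ \max_{j:\ i\text{ loses to }j}\delta_i(j),
\]
where an empty maximum is $0$. The inequalities also hold after all winners and losers are exchanged.
\end{lemma}

\begin{proof}
Sort the edges at each vertex $i$ by nonincreasing $\delta_i$. Replace $i$ by copies, where copy $s$ keeps the edges in positions $2s-1$ and $2s$. Only the last copy can have a single edge. The new graph consists of paths and cycles. Direct each of them consistently, and let the head of each edge win it.

A copy with two edges wins one and loses one, also after the exchange. An edge lost by copy $s+1$ weighs at most the edge won by copy $s$. This pays for every lost edge except possibly one, lost by the first copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Run Algorithm~\ref{alg:half} and fix an agent $i$. If $i$ beats $j$, her advantage on $E_{ij}$ in $\pi$ is at least $\delta_i(j)$ by (P1) and (P2). If she loses to $j$, it is at least $-\delta_i(j)$ by definition. Her advantages sum to $2v_i(\pi_i)-v_i(E_i)$. Hence Lemma~\ref{lem:winners} gives
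\[
    2\bigl(v_i(\pi_i)-\PROP_i\bigr)\ge-\delta^*,\qquad\text{where }\ \delta^*=\max_{j:\ i\text{ loses to }j}\delta_i(j).
\]
If $\delta^*=0$, agent $i$ receives her share. Otherwise, let $j$ attain the maximum, and let $Y^j$ be the split used on $E_{ij}$. Then $\adv_i(Y^j)=-\delta^*<0$, so $\pi_j\cap E_i=Y^j_j$ is nonempty. By (P3), each of its items is worth at least $\delta^*$ to $i$. Thus $M_i(\pi)\ge\delta^*$, and $i$ is $(\frac12,1)$-satisfied.

The same argument applies to $\widehat\pi$, with winners and losers exchanged. Summing (P2) over the neighbors of $i$ gives $v_i(\pi_i)+v_i(\widehat\pi_i)\ge v_i(E_i)=2\,\PROP_i$. The running time follows from the two lemmas.

For the last claim, take one edge of value $1$ to both endpoints. The agent who loses it has value $0$, correction $1$, and share $\frac12$.
\end{proof}

The \emph{price} of a fairness notion is the worst-case ratio of the optimal social welfare to the largest welfare of a fair orientation. Halving the correction does not raise it.

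\begin{corollary}\label{cor:price}
The price of half-PROPm on multigraphs is exactly $2$.
\end{corollary}

\begin{proof}
The better of $\pi$ and $\widehat\pi$ has welfare at least $\frac12\sum_i v_i(E_i)$, and no orientation has welfare above $\sum_i v_i(E_i)$. Conversely, half-PROPm implies PROPm, whose price is $2$ \cite{LSW26}.
\end{proof}

\section{Nonexistence of PROPm Orientations on Hypergraphs}\label{sec:negative}

We next show that Theorem~\ref{thm:half} has no analogue at higher rank, whichever constant replaces $\frac12$. Let $H_r=1+\frac12+\dots+\frac1r$.

\begin{theorem}\label{thm:impossible}
Fix $\alpha\ge0$. In each of the following cases, some instance with binary valuations has no $(\alpha,\beta)$-PROPm orientation.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
    \item The instance has rank $r\ge3$, and $\beta>1/(H_r-1+\frac1r)$. For $r=3$, this reads $\beta>\frac67$.
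    \item The instance is $r$-uniform with $r\ge4$, and $\beta>r/(2r-3)$.
\end{enumerate}
In particular, PROPm orientations need not exist in either case.
\end{theorem}

Table~\ref{tab:gadget} shows the idea for rank three. If $h$ takes $e_1$ and another item, then $a_1$ has value $0$ and correction $0$. If $h$ takes $e_2$ and $e_3$, the same happens to $a_2$. So $h$ can take only one item, while her share is $\frac76$. Now take seven copies that share the agent $h$. Her value plus correction is at most $8$, and her share is $\frac{49}6>8$.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
 & $e_1$ & $e_2$ & $e_3$ & share\\
\midrule
$h$   & $1$ & $1$ & $1$ & $7/6$\\
$a_1$ & $1$ & $0$ & $0$ & $1/2$\\
$a_2$ & --  & $1$ & $0$ & $1/3$\\
\bottomrule
\end{tabular}
\caption{The gadget of rank three. A dash marks an item that is not relevant to the agent.}
\label{tab:gadget}
\end{table}

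In general, let $D$ be a digraph without loops or isolated vertices. We define an instance $I(D)$ whose items are the vertices of $D$. One agent, the \emph{hub} $h$, is relevant to every item and values each at $1$. Each item $e$ of positive out-degree has its own \emph{guard} $a_e$. She is relevant to $e$ and to the out-neighbors of $e$, and she values $e$ at $1$ and the out-neighbors at $0$. If $d^-(f)$ is the in-degree of $f$, then
\begin{equation}\label{eq:size}
    n_f=\begin{cases} d^-(f)+2 & \text{if $f$ has positive out-degree},\\ d^-(f)+1 & \text{otherwise}.\end{cases}
\end{equation}
A set of items is \emph{independent} if it does not contain both ends of any arc.

\begin{lemma}\label{lem:conflict}
Let $\alpha\ge0$ and $\beta>0$. If all guards are $(\alpha,\beta)$-satisfied in an orientation $\pi$ of $I(D)$, then $\pi_h$ is independent. Conversely, every independent set equals $\pi_h$ for some orientation $\pi$ in which all guards are $(1,1)$-satisfied.
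\end{lemma}

\begin{proof}
Suppose that $\pi_h$ contains both ends of an arc $e\to f$. The guard $a_e$ has value $0$. The hub holds $f$, which is worth $0$ to her, and every item relevant to her that other agents hold is also worth $0$. So her correction is $0$, while her share is $1/n_e>0$.

Conversely, give an independent set $S$ to the hub. Give each item $f\notin S$ to $a_f$ if this guard exists, and to the guard of an in-neighbor of $f$ otherwise. A guard $a_e$ with $e\notin S$ has value $1$. If $e\in S$, then $\pi_h\cap E_{a_e}=\{e\}$, so her correction is $1$. Her share is at most $\frac12$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impossible}]
Let $T$ be a tournament, and let $\sigma$ be the share of the hub in $I(T)$. Let $D$ consist of $k$ disjoint copies of $T$. By Lemma~\ref{lem:conflict}, the hub receives at most $k$ items in an $(\alpha,\beta)$-PROPm orientation of $I(D)$. Her correction is at most $1$, so $k+\alpha\ge\beta k\sigma$. If $\beta>1/\sigma$, this fails for large $k$.

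For (i), take the items $e_1,\dots,e_r$ with arcs $e_s\to e_t$ for all $s<t$. By \eqref{eq:size}, $n_{e_t}=t+1$ for $t<r$, and $n_{e_r}=r$. The rank is $r$, and $\sigma=H_r-1+\frac1r$.

For (ii), take the items $\mathbb Z_{2r-3}$ with arcs $t\to t+s$ for $1\le s\le r-2$. This is a tournament in which all in-degrees and out-degrees equal $r-2$. By \eqref{eq:size}, the instance is $r$-uniform, and $\sigma=(2r-3)/r$.
\end{proof}

Items of value zero are not essential. Replace every value $0$ by $\varepsilon>0$. If the hub holds both ends of an arc $e\to f$, then $a_e$ has value at most $m\varepsilon$ and correction at most $\varepsilon$, and her share is still at least $1/n_e$. For small $\varepsilon$, the proof therefore goes through with strictly positive values.

The same construction gives hardness.

\begin{theorem}\label{thm:npc}
It is NP-complete to decide whether an instance has a PROPm orientation, even for rank three and binary valuations.
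\end{theorem}

\begin{proof}
Definition~\ref{def:propm} can be checked in polynomial time. For hardness, we reduce from the NP-complete problem of deciding whether a cubic graph $G=(V,F)$ has an independent set of size $K\le|V|$ \cite[problem GT20]{GJ79}. Let $\iota$ be the independence number of $G$.

Build a digraph $D$ as follows. Keep the vertices in $V$. Replace each edge $\{u,w\}$ by two new vertices $p,q$ and the arcs $u\to p$, $p\to q$, and $w\to q$. Then add $k=6(K+1)$ disjoint copies of the transitive tournament on three vertices. By \eqref{eq:size}, $n_u=2$ for $u\in V$ and $n_p=n_q=3$, so $I(D)$ has rank three. Since $|F|=\frac32|V|$,
\[
    \PROP_h=\tfrac12|V|+\tfrac23|F|+\tfrac76k=|F|+k+K+1 .
\]

The largest independent set of $D$ has size $\iota+|F|+k$, by the usual argument for double subdivision \cite{Pol74}. Indeed, an independent set of $G$ extends by one new vertex per edge and one per tournament. Conversely, an independent set of $D$ that contains both $u$ and $w$ contains neither $p$ nor $q$, so we may replace $u$ by $p$. Repeating this leaves an independent set of $G$, at most one new vertex per edge, and at most one vertex per tournament.

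A hub who holds an independent set misses some item, so her correction is $1$. By Lemma~\ref{lem:conflict}, a PROPm orientation exists if and only if $\iota+|F|+k+1\ge\PROP_h$, that is, $\iota\ge K$.
\end{proof}

\section{The Best Approximation of PROPm on Hypergraphs}\label{sec:approx}

We now match Theorem~\ref{thm:impossible} up to a constant factor. Call an instance \emph{locally uniform} if $n_e=n_f$ whenever $|N_e\cap N_f|\ge2$. Uniform instances and linear instances are locally uniform.

\begin{theorem}\label{thm:approx}
For every instance of rank $r$, one can compute in polynomial time a $(1,\beta)$-PROPm orientation with
\[
    \beta=\frac{1}{16\,(1+\lfloor\log_2 r\rfloor)} .
\]
For locally uniform instances, one can take $\beta=\frac18$.
\end{theorem}

The algorithm treats every instance as if it had the shape of our counterexamples. Put $\tau_i=\beta\,\PROP_i$, and ignore agents with $E_i=\emptyset$. Call an agent $a$ a \emph{guard} if some item of $E_a$ is worth at least $\tau_a$ to her, and fix such an item $e(a)$. Call the other agents \emph{hubs}. A guard is satisfied if she receives $e(a)$, or if its owner holds no other item of $E_a$. Accordingly, let $D$ be the digraph on $E$ with the arcs
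\[
    e(a)\to f\qquad\text{for every guard $a$ and every } f\in E_a\setminus\{e(a)\}.
\]
Our task is to give the hubs disjoint independent sets of $D$ of sufficient value.

For a hub $j$ and an item $f\in E_j$, let $\In_j(f)$ be the set of in-neighbors of $f$ that lie in $E_j$. Distinct in-neighbors come from distinct guards in $N_f\setminus\{j\}$, so
\begin{equation}\label{eq:indegree}
    |\In_j(f)|\le n_f-1 .
\end{equation}
For $y\in[0,1]^{E_j}$, we discount the value of $y$ by its conflicts:
\[
    F_j(y)=\sum_{f\in E_j}v_j(f)\,y_f\Bigl(1-\sum_{e\in\In_j(f)}y_e\Bigr).
\]
We identify a set with its indicator vector. Since $D$ has no loops, $F_j$ is affine in each coordinate. Its quadratic terms have nonpositive coefficients, and $\partial F_j/\partial y_f\le v_j(f)$.

A \emph{fractional assignment} is a family of vectors $x_j=(x_{jf})_{f\in E_j}\ge0$, one for each hub, with $\sum_j x_{jf}\le1$ for every item $f$. Algorithm~\ref{alg:approx} finds one with large values $F_j(x_j)$, rounds it, and removes the remaining conflicts.

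\begin{algorithm}[t]
\caption{\textsc{Approximate-PROPm}}\label{alg:approx}
\begin{algorithmic}[1]
\Require An instance of rank $r$, and $\beta$ as in Theorem~\ref{thm:approx}.
\Ensure A $(1,\beta)$-PROPm orientation $\pi$.
\State Determine the guards, the hubs, the items $e(a)$, and the digraph $D$.
\State Compute a fractional assignment $x$ by Lemma~\ref{lem:fractional}.
\State Round $x$ to disjoint sets $X_j$ by Lemma~\ref{lem:rounding}.
\State Give each hub $j$ the set $K_j=\{f\in X_j:\In_j(f)\cap X_j=\emptyset\}$.\label{step:hubs}
\State Give each unassigned item of the form $e(a)$ to one guard who chose it.\label{step:guards}
\State Call a guard $a$ \emph{waiting} if she does not hold $e(a)$.
\State Give each unassigned item $f$ to a waiting guard in $N_f$ if there is one, and to any agent in $N_f$ otherwise.\label{step:rest}
\State \Return the resulting orientation $\pi$.
\end{algorithmic}
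\end{algorithm}

\begin{lemma}\label{lem:fractional}
In both cases of Theorem~\ref{thm:approx}, one can compute a fractional assignment $x$ with $F_j(x_j)\ge2(1+\frac1r)\tau_j$ for every hub $j$.
\end{lemma}

\begin{proof}
Let $L=1+\lfloor\log_2r\rfloor$, and partition the items into the classes $C_k=\{f:2^k\le n_f<2^{k+1}\}$ for $0\le k<L$. Each hub $j$ picks a class $C_k$ that contributes at least $\PROP_j/L$ to her share. Set $x_{jf}=1/(4n_f)$ for $f\in E_j\cap C_k$, and $x_{jf}=0$ otherwise. At most $n_f$ hubs are relevant to $f$, so $x$ is a fractional assignment. For $f\in E_j\cap C_k$, \eqref{eq:indegree} and $2^k\le r$ give
\[
    \sum_{e\in\In_j(f)}x_{je}\le\frac{2^{k+1}-2}{2^{k+2}}\le\frac12-\frac1{2r}.
\]
Therefore $F_j(x_j)\ge\frac{\PROP_j}{4L}\cdot\frac12(1+\frac1r)=2(1+\frac1r)\tau_j$.

Now let the instance be locally uniform, and set $x_{jf}=1/(2n_f)$ for all $f\in E_j$. If $e\in\In_j(f)$, then $N_e\cap N_f$ contains both $j$ and a guard, so $n_e=n_f$. Hence
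\[
    \sum_{e\in\In_j(f)}x_{je}\le\frac{n_f-1}{2n_f}\le\frac12-\frac1{2r},
\]
and $F_j(x_j)\ge\frac{\PROP_j}{2}\cdot\frac12(1+\frac1r)=2(1+\frac1r)\tau_j$ for $\beta=\frac18$.
\end{proof}

The next lemma adapts the cycle cancellation of Chekuri et al.~\cite{CKMV25}. We give a full proof because $F_j$ need not be monotone.

\begin{lemma}\label{lem:rounding}
Let $\mu_j=\max_{f\in E_j}v_j(f)$. Given a fractional assignment $x$, one can compute in polynomial time disjoint sets $X_j\subseteq E_j$ such that $F_j(X_j)\ge F_j(x_j)-(1+\frac1r)\mu_j$ for every hub $j$.
\end{lemma}

\begin{proof}
The \emph{support graph} joins a hub $j$ to an item $f$ when $x_{jf}>0$. We first show how to remove an edge from a cycle of this graph without lowering any $F_j$.

Let the cycle consist of hubs $j_1,\dots,j_k$ and items $f_1,\dots,f_k$, where $j_t$ is adjacent to $f_t$ and $f_{t-1}$, and $f_0=f_k$. Let $g_t$ and $g'_t$ be the partial derivatives of $F_{j_t}$ at $x_{j_t}$ with respect to the coordinates $f_t$ and $f_{t-1}$. If one of these derivatives is nonpositive, set that coordinate to zero. This does not lower $F_{j_t}$, which is affine in it.

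Otherwise, put $z_1=1$, $z_t=z_{t-1}g'_t/g_t$ for $2\le t\le k$, and $z_0=z_k$. All $z_t$ are positive. For a real $\theta$ and every $t$, add $\theta z_t$ to $x_{j_tf_t}$ and subtract $\theta z_{t-1}$ from $x_{j_tf_{t-1}}$. The total amount assigned of each item stays the same, and $F_{j_t}$ changes by
\[
    \theta\,(g_tz_t-g'_tz_{t-1})+c_t\,\theta^2z_tz_{t-1},
\]
where $-c_t\le0$ is the coefficient of $y_{f_t}y_{f_{t-1}}$ in $F_{j_t}$. The second term is nonnegative, and the first vanishes for $t\ge2$. Choose the sign of $\theta$ so that the first term is nonnegative for $t=1$, and increase $|\theta|$ until some coordinate reaches zero.

After at most $nm$ such steps, the support graph is a forest. To keep the numbers of polynomial size, round all coordinates down to multiples of $\eta=1/(rnm^2)$ after each step. Since $\partial F_j/\partial y_f\le\mu_j$, these roundings lower $F_j$ by at most $nm\cdot m\eta\mu_j=\mu_j/r$ in total.

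Root each tree that has an edge at a hub. Every hub $j$ that has a parent item sets this coordinate to zero, which lowers $F_j$ by at most $\mu_j$. She then rounds the coordinates of her child items to $0$ or $1$, one at a time. As $F_j$ is affine in each coordinate, one of the two choices does not lower it. Let $X_j$ be the set of items rounded to $1$. These sets are disjoint because each item has at most one parent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Algorithm~\ref{alg:approx} runs in polynomial time and returns an orientation. Consider a hub $j$. An item of $X_j\setminus K_j$ contributes at most $0$ to $F_j(X_j)$, and an item of $K_j$ contributes its value. Since $\mu_j<\tau_j$, Lemmas~\ref{lem:fractional} and~\ref{lem:rounding} give
\[
    v_j(\pi_j)\ge v_j(K_j)\ge F_j(X_j)\ge 2\bigl(1+\tfrac1r\bigr)\tau_j-\bigl(1+\tfrac1r\bigr)\mu_j\ge\tau_j .
\]

A guard $a$ who is not waiting has value at least $v_a(e(a))\ge\tau_a$. Now let $a$ be waiting, and let $j\neq a$ be the owner of $e(a)$. If $j$ is a hub, then $K_j$ is independent in $D$ and contains $e(a)$, so it contains no other item of $E_a$. If $j$ is a guard, then she is not waiting, and she holds only $e(a)$ after Step~\ref{step:guards}. In Step~\ref{step:rest}, items of $E_a$ go only to waiting guards, and hence not to $j$. Thus $\pi_j\cap E_a=\{e(a)\}$, and $M_a(\pi)\ge v_a(e(a))\ge\tau_a$.
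\end{proof}

Theorems~\ref{thm:impossible} and~\ref{thm:approx} together determine the order of the best guarantee.

\begin{corollary}\label{cor:theta}
Fix $\alpha\ge1$ and $r\ge3$. Let $\beta^*$ be the supremum of those $\beta$ for which every instance of rank at most $r$ has an $(\alpha,\beta)$-PROPm orientation. Then
\[
    \frac{1}{16\,(1+\lfloor\log_2r\rfloor)}\ \le\ \beta^*\ \le\ \frac1{H_r-1+\frac1r},
\]
so $\beta^*=\Theta(1/\log r)$. For $r$-uniform instances with $r\ge4$, the corresponding supremum lies between $\frac18$ and $\frac r{2r-3}$.
\end{corollary}

\section{PROPm Orientations for Symmetric Valuations}\label{sec:symmetric}

Valuations are \emph{symmetric} if each item $e$ has a value $v(e)$ with $v_i(e)=v(e)$ for all $i\in N_e$. In this case exact PROPm is achievable at every rank.

\begin{theorem}\label{thm:symmetric}
For symmetric valuations on any hypergraph, one can compute a PROPm orientation in polynomial time. For every $\alpha<1$, some instance with symmetric valuations has no $(\alpha,1)$-PROPm orientation.
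\end{theorem}

\begin{proof}
For an orientation $\pi$, let $T$ be the set of agents $i$ with $v(\pi_i)\ge\PROP_i$. Form a digraph on the agents with an arc $i\to j$ whenever $j\ne i$ and $\pi_j\cap E_i\ne\emptyset$. Let $\lambda(i)$ be the distance from $i$ to $T$ in this digraph.

These distances are finite. Indeed, let $R$ be the set of agents reachable from $i$, including $i$, and let $U=\bigcup_{k\in R}E_k$. The agents of $R$ hold all of $U$, so
\[
    \sum_{k\in R}v(\pi_k)=v(U)\ge\sum_{e\in U}\frac{|N_e\cap R|}{n_e}\,v(e)=\sum_{k\in R}\PROP_k .
\]
Hence $R$ meets $T$, and $\lambda(i)\le n-1$.

Start with any orientation. While some agent $i$ is not $(1,1)$-satisfied, do the following. Since $i\notin T$, she has an out-neighbor $j$ with $\lambda(j)=\lambda(i)-1$. Let $e$ be a least valuable item of $\pi_j\cap E_i$, and move it from $j$ to $i$.

We claim that no distance decreases. Before the move, $v(e)\le M_i(\pi)<\PROP_i-v(\pi_i)$. So $i$ remains below her share, and $T$ gains no agent. Every new arc has the form $k\to i$ with $k\in N_e$. Either $k=j$ or $k\to j$ was already an arc, so $\lambda(k)\le\lambda(j)+1=\lambda(i)$. Thus the old distances vanish on the new set $T$ and satisfy $\lambda(k)\le\lambda(k')+1$ on every arc $k\to k'$ of the new digraph. They are therefore lower bounds on the new distances.

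It follows that the distance of an item's owner never decreases, and that it increases whenever the item moves. The process stops after at most $m(n-1)$ moves, at a PROPm orientation.

For the second claim, take $n-1$ items of value $1$, each relevant to all $n$ agents. Some agent has value $0$, correction $1$, and share $1-\frac1n$, which exceeds $\alpha$ for large $n$.
\end{proof}

\section{Conclusion}

Rank two is the largest rank at which PROPm orientations always exist. There, half of the maximin item is necessary and sufficient. From rank three on, no constant multiple of it suffices, and the best fraction of the share that can be guaranteed at rank $r$ is $\Theta(1/\log r)$.

We have not determined the constant in this last bound. We also do not know whether exact PROPm orientations always exist on $3$-uniform hypergraphs or on linear hypergraphs, where we prove only $\beta=\frac18$. The linear case is especially appealing, since it contains both multigraphs and the unconstrained model.

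\appendix
\section*{Appendix}

\section{Results for Chores and Mixed Items}\label{app:mixed}

Consider a multigraph in which agent $i$ has an additive utility $u_i$ of arbitrary sign. An edge $e$ is a \emph{good} for $i$ if $u_i(e)\ge0$, and a \emph{chore} otherwise. Her share is $\PROP_i=\frac12u_i(E_i)$.

For an orientation $\pi$ and a neighbor $j$, let $G_{ij}$ be the set of $i$'s goods in $E_{ij}\cap\pi_j$, and let $C_{ij}$ be the set of her chores in $E_{ij}\cap\pi_i$. Following \cite{LSW26}, her correction $M_i(\pi)$ is the largest value of $\min_{e\in S}|u_i(e)|$ over all nonempty sets $S$ of the form $G_{ij}$ or $C_{ij}$, and is $0$ if there is no such set. The orientation is half-PROPm if $u_i(\pi_i)+\frac12M_i(\pi)\ge\PROP_i$ for all $i$. The reduction to goods in \cite{LSW26} preserves the constant $\frac12$.

\begin{theorem}
For mixed items on a multigraph, and in particular for chores, one can compute a half-PROPm orientation in $O(m\log m)$ time.
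\end{theorem}

\begin{proof}
If an edge is a good for exactly one endpoint, give it to that endpoint. It then contributes a nonnegative amount to $u_i(\pi_i)-\PROP_i$ for both endpoints $i$. On the other edges, put $v_i(e)=|u_i(e)|$ and compute a half-PROPm orientation $\pi'$ by Theorem~\ref{thm:half}. In $\pi$, keep the direction of each edge that is a good for both endpoints, and reverse each edge that is a chore for both.

Each of these edges contributes the same amount to $u_i(\pi_i)-\PROP_i$ as to the corresponding difference in the goods instance, namely $\pm\frac12|u_i(e)|$. Moreover, $\pi'_j\cap E_{ij}=G_{ij}\cup C_{ij}$. The minimum of $|u_i|$ over this union is at most its minimum over a nonempty part, so $M_i(\pi')\le M_i(\pi)$. Hence $\pi$ is half-PROPm.
\end{proof}

\section{Missing Proof from Section~\ref{sec:half}}\label{app:pair}

The proof below adds items in decreasing order while eliminating envy cycles, in the spirit of Garg and Sharma \cite{GS24}. It uses the reduction to ordered instances of Bouveret and Lema\^{\i}tre \cite{BL16}, in the form used for chores in \cite{LLW22}.

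\begin{proof}[Proof of Lemma~\ref{lem:pair}]
For $\ell\in\{i,j\}$, let $a_\ell(1)\ge\dots\ge a_\ell(k)$ be the values of $\ell$ for the items of $E_{ij}$. We first solve the \emph{ordered instance}, whose items are the positions $1,\dots,k$, with position $t$ worth $a_\ell(t)$ to agent $\ell$.

Start with two empty splits. Suppose that $Y^i,Y^j$ are splits of the first $t-1$ positions that satisfy (P1)--(P3). Add position $t$ to the side of $j$ in $Y^i$, and to the side of $i$ in $Y^j$. Each agent gains in one split what she loses in the other, so (P2) still holds. To check (P3), consider $Y^i$; the other split is symmetric. The advantage of $j$ has not decreased, and the side of $i$ is unchanged. By (P1), the advantage of $i$ is now at least $-a_i(t)$, and every position so far is worth at least $a_i(t)$ to her.

It remains to restore (P1). If both advantages are nonnegative in one of the splits, use that split as both $Y^i$ and $Y^j$. If both are nonpositive in one of the splits, exchange its two sides and do the same. In either case all three properties hold. Otherwise, each split has one agent with positive advantage and one with negative advantage. By (P2), no agent has negative advantage in both splits, so we can rename the splits to satisfy (P1).

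We now turn each final split $Y$ of the positions into a split $Y'$ of $E_{ij}$. For $t=k,k-1,\dots,1$, let $\ell$ be the agent with $t\in Y_{\bar\ell}$. She gives $\bar\ell$ the remaining item $\phi(t)$ that she values least. Exactly $t$ items remain at that moment, so $\varepsilon_t=a_\ell(t)-v_\ell(\phi(t))\ge0$. Each agent has the same total value in the two instances, and therefore
\[
    \adv_\ell(Y')=\adv_\ell(Y)+2\sum_{t\in Y_{\bar\ell}}\varepsilon_t\ \ge\ \adv_\ell(Y).
\]
This preserves (P1) and (P2). It also preserves (P3), since for every $t\in Y_{\bar\ell}$,
\[
    \adv_\ell(Y')+v_\ell(\phi(t))\ \ge\ \adv_\ell(Y)+2\varepsilon_t+a_\ell(t)-\varepsilon_t\ \ge\ 0 .
\]

Sorting takes $O(k\log(k+1))$ time. Each position takes constant time if, for each split, we store the two advantages, a pointer to its predecessor, the side that received the position, and whether the sides were exchanged. Recovering the final splits and converting them with the two sorted lists takes $O(k)$ time.
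\end{proof}

\end{document}
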